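# Three-loop phase boundary and Luttinger parameter of one-dimensional Wilson-Hubbard matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interactions displace the boundary of a topological insulator and can change the nature of the transition. We compute both effects to third order for the imbalanced Creutz-Hubbard ladder, keeping the full lattice propagators. The three-loop mass of the topological Hamiltonian reduces to two explicit series, for any number of fermion flavors. The two-loop coefficient is elementary and corrects the published one. For a single flavor we also obtain the Luttinger parameter $K$ through third order. It departs from 1 linearly in the interaction, which settles a question left open by matrix-product-state simulations.

## I. Introduction

Lattice field theory and the theory of topological insulators share a basic problem. A Wilson term breaks chiral symmetry, so interactions shift the fermion mass additively. In the first subject this shift must be cancelled to reach the continuum limit. In the second it determines where band inversion occurs.

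The imbalanced Creutz-Hubbard ladder is a standard setting for this problem. It has hopping $t$, energy imbalance $\Delta\epsilon$ and rung repulsion $V$. Its phase diagram was found with matrix product states (MPS) in Ref. [1], and it is the single-flavor case of the Hamiltonian Gross-Neveu-Wilson model, studied at large $N$ in Ref. [2]. Tirrito *et al.* [3] combined the renormalization group with the topological Hamiltonian [4] to obtain the two-loop boundary

$$\frac{\Delta\epsilon_c}{t}=4-\frac{2V}{\pi t}+\frac34\,\frac{(V/\pi t)^2}{4-V/\pi t}.\tag{1}$$

Their MPS data suggested $K\approx1$ along this line, but they regarded the evidence as inconclusive.

To our knowledge, Eq. (1) is still the highest-order analytic result for this boundary. Second-order lattice self-energies have been evaluated for a different ladder [5]. The Euclidean model, whose phase boundary is different, has been treated perturbatively [6] and with tensor networks [7].

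Here we show that

$$\frac{\Delta\epsilon_c}{t}=4-\frac{2V}{\pi t}+\Big(\frac18-\frac1{\pi^2}\Big)\frac{V^2}{t^2}+\Big(\frac7{48\pi}-\frac{16+C}{16\pi^3}\Big)\frac{V^3}{t^3}+O(V^4),\tag{2}$$

where $C\simeq6.75139$ is given by an explicit series. With $u=V/4t$, we also find

$$-\pi\ln K=u+\frac{u^2}{\pi}+\Big(\frac{22}{3\pi^2}-\frac23\Big)u^3+O(u^4).\tag{3}$$

Equation (26) extends Eq. (2) to $N$ flavors. These are exact coefficients of renormalized perturbation theory. We do not prove convergence, which is known for closely related pairs of weakly coupled Ising models [8].

Section II expresses the three-loop mass through lattice integrals and gives the fermion bubbles in closed form. Section III evaluates the integrals, derives Eq. (3), and checks the mass against Bethe-ansatz velocities. Section IV concludes.

## II. Functional integrals for the Wilson-Hubbard ladder

### A. Euclidean propagator and the topological Hamiltonian

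*(a) The ladder as coupled Majorana chains.–* As in Ref. [3], we take equal leg and diagonal hoppings, half filling and zero temperature. For $N$ flavors of two-component fermions,

$$H=\int\!\frac{dQ}{2\pi}\,\Psi^\dagger\Big(-2t\cos Q\,\sigma^x+\big(\tfrac12\Delta\epsilon+2t\sin Q\big)\sigma^z\Big)\Psi-\frac V2\sum_{\rm rungs}(\Psi^\dagger\sigma^z\Psi)^2.\tag{4}$$

For $N=1$ the last term is $V\sum(n_{\rm u}-\frac12)(n_{\rm d}-\frac12)$ plus a constant. We measure energies in units of $4t$ and set $\kappa=\Delta\epsilon/4t$. In the notation of Ref. [2], $\kappa=1+ma$ and $u=g^2/2N$.

Shift $Q\to Q-\pi/2$ and rotate $(\sigma^x,\sigma^y,\sigma^z)\to(-\sigma^x,\sigma^z,\sigma^y)$. Place the two spinor components on consecutive sites, and split each fermion into two Majorana operators with $\gamma^2=\frac12$. Up to a constant,

$$H=\sum_j\Big(\frac{\kappa_j}{2}\sum_{\mu=1}^{2N}e_j^\mu-u_j\sum_{\mu<\nu}e_j^\mu e_j^\nu\Big),\qquad e^\mu_j=-i\gamma^\mu_j\gamma^\mu_{j+1}.\tag{5}$$

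Here $(\kappa_j,u_j)=(\kappa,u)$ on odd bonds and $(1,0)$ on even bonds. This is the fermionic form of a multicolor Ashkin-Teller chain [9]. For $N=1$ the equivalent Ising form appears in Ref. [1].

*(b) Propagator.–* We expand around $\kappa_j=1$. Let $x=(n,\tau)$ be the separation of two odd bonds, so that $n$ is even. Let $g(x)$ be the $2\times2$ propagator between their sites. Then

$$M\equiv g\sigma^y=M_0+M_1\sigma_1+M_2\sigma_2,\qquad(\sigma_1,\sigma_2,\sigma_3)=(\sigma^y,-\sigma^z,\sigma^x),$$

$$(M_0,M_1,M_2)=\int_0^\pi\frac{d\theta}{2\pi}\,(\sin\theta,\ {\rm sgn}\,\tau,\ -i\cos\theta)\,e^{i\theta n-|\tau|\sin\theta}.\tag{6}$$

We write $(Y)_0=\frac12{\rm tr}\,Y$ and $\int_x=\sum_n\int d\tau$. Fourier transforms are $\hat Y(p)=\int_xe^{i\omega\tau-iqn}Y(x)$, with $\int_p=\int_0^\pi\frac{dq}{\pi}\int\frac{d\omega}{2\pi}$. Thus

$$(\hat M_0,\hat M_1,\hat M_2)=\frac{(\sin^2q,\ i\omega,\ -i\sin q\cos q)}{R},\qquad R=\omega^2+\sin^2q.\tag{7}$$

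A field $\phi$ coupled to $e$ shifts $M^{-1}$ to $M^{-1}+\phi$. Expanding $\frac12{\rm Tr}\ln(1+\phi M)$ gives

$$\langle e\rangle=-\frac1\pi,\quad \langle ee\rangle_c=D\equiv M_1^2+M_2^2-M_0^2,\quad\langle eee\rangle_c=-2\big(M(x_1)M(x_2)M(x_3)\big)_0,\tag{8}$$

where $x_1+x_2+x_3=0$.

*(c) The Wilson mass to three loops.–* The full inverse propagator at $p=0$ is diagonal in flavor and antisymmetric, hence equal to $\tilde m\sigma^y$. This is the topological Hamiltonian at the light Dirac point, so the critical line is $\tilde m=0$.

Put $f=2N-1$ and $e={:}e{:}-1/\pi$. The perturbation becomes

$$\delta\sum_\mu{:}e^\mu{:}-u\sum_{\mu<\nu}{:}e^\mu{:}\,{:}e^\nu{:},\qquad\kappa=1-\frac{2fu}{\pi}+2\delta,$$

with $\delta=O(u^2)$ at criticality. Flavor $\mu$ moves in the field $\phi=-u\sum_{\nu\ne\mu}{:}e^\nu{:}$, whose cumulants are

$$\langle\phi\phi\rangle_c=fu^2D+f(f-1)u^3D*D,\qquad\langle\phi\phi\phi\rangle_c=-fu^3\langle eee\rangle_c.$$

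The correction to $M^{-1}$ is $\delta+\langle\phi\rangle-\langle\phi\phi\rangle_cM+\langle\phi\phi\phi\rangle_cMM$. The mean $\langle\phi\rangle$ first appears at third order, when the second-order correction, including $\delta$, is inserted in a tadpole. Therefore

$$\tilde m=\delta-fJu^2+\big(fI_\triangle-f(f-1)I_1+f^2I_{\rm tad}\big)u^3+O(u^4),\tag{9}$$

where

$$\begin{aligned}
J&=\int_p\hat D\hat M_0,\qquad I_0=\int_p\hat D^2,\qquad I_1=\int_p\hat D^2\hat M_0,\\
I_\triangle&=2\int_{x_1,x_2}\big(M(x_1)M(x_2)\big)_0\,\big(M(x_1)M(x_2)M(x_3)\big)_0,\\
I_{\rm tad}&=\int_p\Big(\hat M(p)^2\big(\widehat{DM}(p)-\widehat{DM}(0)\big)\Big)_0 .
\end{aligned}\tag{10}$$

The integral $I_0$ will be needed below. At small $p$, $\hat M=O(1/|p|)$, bubbles are $O(\ln|p|)$, and the subtracted term in $I_{\rm tad}$ is $O(|p|\ln|p|)$. All of these integrals are thus infrared finite.

### B. Lattice bubbles in closed form

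*(a) Hyperbolic variables.–* Define

$$s=\sin\tfrac q2,\quad c=\cos\tfrac q2,\quad S=s^2,\quad P=s^2c^2,\quad z=\cos q,\quad\Omega=\tfrac\omega2,\quad k=\hat M_0,\quad l=1-k.$$

Then $R=4P/k$ and $\Omega^2=Pl/k$. Set $X=\sinh^2\!A=ks^2/c^2$ and

$$\alpha=A\coth A-1,\quad\chi=A\tanh A,\quad\psi=\frac{2A}{\sinh2A},\quad\eta=1-\psi,\quad\zeta=k\psi,\quad a=\chi+\zeta.\tag{11}$$

A prime denotes the substitution $(s,c)\to(c,-s)$, so that $XX'=k^2$. The definitions imply

$$\begin{gathered}
\chi=\alpha+\eta=s^2a,\qquad\zeta=c^2a,\qquad\chi\chi'=\zeta\zeta'=Paa',\\
(\alpha+1)(\alpha'+1)=\frac{aa'}k+l^2\psi\psi',\qquad(\alpha+1)a'+(\alpha'+1)a=\frac{1+k}{k}aa'.
\end{gathered}\tag{12}$$

Let $\Pi_{bd}$ be the Fourier transform of $M_bM_d$. The two momenta from Eq. (6) add up to $q$ or to $q+\pi$, and the second branch is the primed image of the first. On the first branch they equal $q/2\pm y$ with $|y|<q/2$, and their total energy is $2s\cos y$. After the $\tau$ integration, the only nontrivial integral is

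$$\frac12\int_{-q/2}^{q/2}\frac{s\cos y\,dy}{s^2\cos^2y+\Omega^2}=a.$$

We obtain $2\pi\Pi_{bd}=\varpi_{bd}+\varpi'_{bd}$, with

$$\varpi=\begin{pmatrix}\eta&i\Omega a&-isc\,a\\ i\Omega a&a&\Omega ca/s\\-isc\,a&\Omega ca/s&\alpha-\zeta\end{pmatrix},\qquad\hat D=\frac{\alpha+\alpha'}{\pi}.\tag{13}$$

*(b) Elementary integrals.–* In formulas, square brackets will denote

$$[F]\equiv\pi\int_pF=\frac1\pi\int_0^1dS\int_0^1\frac{dk}{k^{3/2}l^{1/2}}\,F.\tag{14}$$

For our integrands $[F']=[F]$. At fixed $k$ we have $dS=k\,dX/(X+k)^2$, and

$$\frac1\pi\int_0^1\frac{dk}{\sqrt{kl}\,(X+k)}=\frac2{\sinh 2A}.$$

Hence, when $F$ depends only on $A$,

$$\big([lF],[kF],[klF],[k^2lF]\big)=\int_0^\infty\!dA\,F\,\Big(\frac1{\sinh^2\!A},\ \frac1{\cosh^2\!A},\ e^{-2A},\ \frac{e^{-2A}-e^{-4A}}2\Big).\tag{15}$$

This gives the following values.

| weight | $1$ | $\psi$ | $\chi$ | $\alpha$ | $\alpha^2$ |
|---|---|---|---|---|---|
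| $l$ | | | $\frac{\pi^2}8$ | $\frac12$ | $\frac{\pi^2}{18}-\frac13$ |
| $k$ | $1$ | $\frac{\pi^2}8-\frac12$ | $\frac12$ | $\frac{\pi^2}8-1$ | $1-\frac{\pi^2}{12}$ |
| $kl$ | $\frac12$ | $\frac{\pi^2}{24}$ | $\frac{\pi^2}{24}-\frac14$ | $\frac{\pi^2}{12}-\frac34$ | |

We also need $[k^2l\psi]=\frac12-\frac{\pi^2}{24}$. The table implies $[a]=3[ka]=\pi^2/4$.

## III. Loop expansion and critical properties of the topological transition

### A. Two- and three-loop corrections to the Wilson mass

*(a) Two loops.–* Equation (13) and the table give

$$J=\frac{2}{\pi^2}[k\alpha]=\frac14-\frac2{\pi^2}.\tag{16}$$

*(b) The dressed tadpole.–* From Eq. (7), $\hat M^2=2k\hat M-1/R$. Let $\hat L=1/R$, so that $\tilde L(x)=L(x)-L(0)$ is finite. Since $\omega\partial_\omega R^{-1}=-2l/R$, the components of $M*M-(M*M)(0)$ are

$$\Big((1-\tau\partial_\tau)M_0-\tfrac1\pi-\tilde L,\ \ -\tau\partial_\tau M_1,\ \ (1-\tau\partial_\tau)M_2\Big).$$

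The last two are odd in $x$. It follows that

$$I_{\rm tad}=\int_xD\Big(\tfrac12\tau\partial_\tau D-D-\frac{M_0}\pi+M_1^2-M_0\tilde L\Big).$$

The transform of $M_0L$ is found as in Eq. (13), now with the symmetrized weight $2s^2\cos^2y/(\cos^2y-c^2)-1$. Partial fractions give $(2l\chi-a)/2\pi$, its primed image, and $kL(0)$. The last term cancels in $M_0\tilde L$. Since $a-l\chi=k(\alpha+1)$, the transform of $M_1^2-M_0\tilde L$ is $k(\hat D+2/\pi)$. Thus

$$I_{\rm tad}=-\tfrac54I_0+I_1+J/\pi.\tag{17}$$

*(c) The triangle.–* Taking the traces in Eq. (10),

$$I_\triangle=2\int_p\Big(\hat M_0\sum_{b,d}\Pi_{bd}^2+2\sum_{b=1,2}\hat M_b\sum_d\Pi_{0d}\Pi_{bd}\Big).$$

With $a_\pm=a\pm a'$ and $\alpha_+=\alpha+\alpha'$, Eq. (13) turns this into

$$4\pi^3I_\triangle=\big[4k\alpha_+^2+2(1-3k)\alpha_+a_++(4k-1-12lP)a_+^2+(2+k-16kP)a_-^2+5lza_+a_-\big].$$

By Eq. (12), the right side equals $2[F]+[F_\times]$, where

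$$\begin{aligned}
F&=4k\alpha^2+2(1-3k)\alpha a+(10k-4)\chi^2+(6k-10)\chi\zeta+6\zeta^2,\\
F_\times&=8k\alpha\alpha'+(2/k-10)aa'+8(7k-3)\zeta\zeta'-2(1-3k)a_+ .
\end{aligned}\tag{18}$$

Using $[(1-3k)a]=0$ and Eq. (15),

$$[F]=4[k\alpha^2]+\int_0^\infty\!dA\,A^2\Big(\frac4{\sinh^2\!A}-\frac4{\cosh^2\!A}-\frac{16}{\cosh^4\!A}\Big)=\frac{28}3-\frac{8\pi^2}9.\tag{19}$$

*(d) Reduction to two master integrals.–* The remaining terms mix the two branches. Define

$$C_0=[aa'],\qquad C_1=[aa'/k],\qquad G_j=[k^j\psi\psi'],$$

$$\xi_0=lzk\partial_k+(1+k)P\partial_S,\qquad\xi_1=l(1+k)k\partial_k+l^2zP\partial_S.$$

The equation $2X(1+X)\,d\psi/dX=1-(1+2X)\psi$ gives

$$\xi_0(aa')=-ka_--kzaa',\qquad\xi_1(aa')=kla_++l(k+4lP)aa',\qquad2k\partial_k\alpha=\eta.$$

Integration by parts in Eq. (14) gives $[\partial_S(P\Phi)]=0$ and $[2lk\partial_k\Phi]=[\Phi]$, and hence

$$[\xi_0\Phi]=-\big[(k+\tfrac12)z\Phi\big],\qquad[\xi_1\Phi]=\big[\big(\tfrac{1+k}2-kl-l^2(1-6P)\big)\Phi\big].$$

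There are no boundary terms for the functions used here. They grow at most logarithmically as $P\to0$, and $\int|\Phi|\,dS=O(k\ln k)$ as $k\to0$.

Applying the $\xi_0$ rule to $zaa'$ and $zaa'/k$, and the $\xi_1$ rule to $aa'/k$, we find

$$\begin{aligned}
C_0-8G_2-4G_3&=4[k(\zeta-\chi)]=\pi^2/3-4,\\
2C_0-C_1-12G_2&=4[\zeta-\chi]=-4,\\
C_0+C_1+4(G_1-2G_2+G_3)&=4[la]=2\pi^2/3.
\end{aligned}\tag{20}$$

Next, $[2lk\partial_k\Phi]=[\Phi]$ with $\Phi=\alpha\alpha'$ gives $[(1+l)\alpha\alpha']=[l(\zeta\zeta'-\eta\eta')]$. Adding the expression for $[\alpha\alpha']$ that follows from Eq. (12) gives

$$[(3-k)\alpha\alpha']=C_1-(G_1-2G_2+G_3)-[k+2l\eta+2\alpha].$$

Together with Eqs. (12), (18) and (20), this yields

$$\begin{gathered}
[k\alpha\alpha']=\frac{3C_0-C_1}4+1-\frac{\pi^2}{12},\qquad[\alpha\alpha']=\frac{C_0+C_1+2}3-\frac{\pi^2}4,\\
[F_\times]=\frac{34C_1-38C_0+56-16\pi^2}3 .
\end{gathered}\tag{21}$$

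Since $\pi^3I_0=2[\alpha^2+\alpha\alpha']$ and $\pi^3I_1=2[k\alpha^2+k\alpha\alpha']$, we arrive at

$$\begin{aligned}
\pi^3I_0&=\tfrac23(C_0+C_1+4)-\tfrac59\pi^2,&\quad\pi^3I_\triangle&=\tfrac16(17C_1-19C_0+56)-\tfrac{16}9\pi^2,\\
\pi^3I_1&=\tfrac12(3C_0-C_1+8)-\tfrac13\pi^2,&\quad\pi^3I_{\rm tad}&=\tfrac23(C_0-2C_1-2)+\tfrac{11}{18}\pi^2.
\end{aligned}\tag{22}$$

*(e) The master integrals as series.–* At fixed $k$, $aa'\,dS=k^2\psi(X)\psi(k^2/X)\,dX/X$, so the $S$ integral is a Mellin convolution. As $\psi={}_2F_1(1,1;\frac32;-X)$,

$$\int_0^\infty\psi\,X^{-y-1}dX=-\frac{\pi}{\sin\pi y}\,\frac{4^y\,\Gamma(y+1)^2}{\Gamma(2y+2)}.$$

On a vertical line with $-\frac14<{\rm Re}\,y<0$, the $k$ integral is a beta function. It leaves

$$C_1=\int\frac{dy}{2\pi i}\frac{\pi^2\varphi_1(y)}{\sin^2\pi y},\qquad\varphi_1(y)=\frac{\Gamma(y+1)^4\,\Gamma(4y+1)}{\Gamma(2y+1)^2\,\Gamma(2y+2)^2}.\tag{23}$$

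The same formula holds for $C_0$ with $\varphi_0=\frac{4y+1}{4y+2}\varphi_1$. Both functions are $O(|y|^{-3/2})$ in the right half-plane. Closing the contour there gives

$$C_j=-\sum_{n=0}^\infty\frac{d\varphi_j}{dy}(n).\tag{24}$$

Summing four terms directly and the rest by the Euler-Maclaurin formula,

$$\begin{aligned}
C_1&\simeq4+0.1666667+0.0462963+0.0200476+0.038282\simeq4.271292,\\
C_0&\simeq1+0.1203704+0.0385556+0.0176535+0.035919\simeq1.212498 .
\end{aligned}\tag{25}$$

*(f) The critical line.–* Setting $\tilde m=0$ in Eq. (9), we obtain for every $N$

$$\boxed{\kappa_c=1-\frac{2f}\pi u+f\Big(\frac12-\frac4{\pi^2}\Big)u^2+(B_1f+B_2f^2)u^3+O(u^4),}\tag{26}$$

where $f=2N-1$ and

$$B_1=\frac{10C_0-14C_1-80}{3\pi^3}+\frac{38}{9\pi}\simeq-0.028576,\qquad B_2=\frac{5C_0+5C_1+32}{3\pi^3}-\frac{17}{9\pi}\simeq0.037532.$$

For $N=1$ this is Eq. (2), with $C=3C_1-5C_0$. The inverted, topological side is $\kappa<\kappa_c$.

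The coefficients of $(V/t)^2$ and $(V/t)^3$ in Eq. (2) are $0.023679$ and $0.000560$. Expanding Eq. (1) gives $0.018998$ and $0.001512$, so its two-loop coefficient is about 20% too small. That calculation replaces the heavy fermion by a flat band and confines loop momenta to a shell, whereas the shift receives contributions from the entire Brillouin zone. The two curves nevertheless differ by only about $0.009t$ at $V=2t$, consistent with the agreement with MPS reported in Ref. [3].

### B. The critical Luttinger liquid

*(a) Matching to a solvable chain.–* We now set $N=1$ and allow an interaction $w$ on the even bonds, with $\kappa_{\rm even}=\kappa_c(w)$. The ladder is $w=0$. At $w=u$, Eq. (5) is the XXZ chain with anisotropy $\Delta=u/\kappa_c(u)$, for which [10]

$$K^{-1}=1+\frac2\pi\arcsin\Delta.\tag{27}$$

Let $-\lambda e^1e^2$ be the one-particle-irreducible vertex at zero momentum, divided by the product $Z_\omega Z_q$ of the coefficients of $\omega$ and $q$ in the inverse propagator. We use an isotropic infrared cutoff and send it to zero. At criticality $\lambda$ is the only marginal interaction. By Luttinger-liquid universality [10], $K$ is then the same function of $\lambda$ for all $u$ and $w$. The cubic part of $\lambda$ is symmetric, so it has the form

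$$\beta(u^3+w^3)+\bar\beta(u+w)^3.$$

Only $\beta$ has to be computed, because Eq. (27) fixes the rest. It is the coefficient of $u^3$ minus one third of the coefficient of $u^2w$.

We order the sites of every bond as (odd, even), and label even and odd separations by $+$ and $-$. For odd $n$, Eq. (6) acquires a factor ${\rm sgn}\,\tau$, and the propagator is

$$M^-=iM_2\sigma_1-iM_1\sigma_2\mp M_0\sigma_3,\qquad\hat M^-=\frac iR\big(\omega\cos q\,\sigma_1-\sin q\,\sigma_2\mp\omega\sin q\,\sigma_3\big).\tag{28}$$

The upper sign applies when the first bond is odd. On odd $n$, the product $M_bM_d$ has transform $(\varpi_{bd}-\varpi_{bd}')/2\pi$. In particular, $\hat D^-=(\alpha'-\alpha)/\pi$.

*(b) The vertex to two loops.–* Give one flavor a constant Grassmann background $\bar e$. The terms linear in $\bar e$ of the second and third moments of ${:}e{:}$ are

$$2M_0\,\bar e\qquad\text{and}\qquad\bar e\sum_{i=1}^3(2W_i+D_i).$$

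Here $W_i=(MM)_0$ for the two sides of the triangle that meet at vertex $i$, and $D_i$ is $D$ on the opposite side.

Multiplying the two flavors gives the second-order vertex $2(u^2+w^2)\int_xM_0^2=(u^2+w^2)/\pi$. There is no $uw$ term because $M^-$ is traceless. At third order we square, divide by $3!$, and discard disconnected and reducible terms. What remains is

$$(2W_1^2+D_1D_2)+(4W_1W_2+2W_1D_1).$$

There are three contributions to $\beta$.

*(i) Bubble chains.* The first parenthesis gives

$$2\sum_{b,d}(\Pi^+_{bd}-\Pi^-_{bd})\big(\Pi^+_{bd}+\tfrac13\Pi^-_{bd}\big)+(\hat D^+-\hat D^-)\big(\hat D^++\tfrac13\hat D^-\big)$$

at $p=0$, where $\Pi^-$ is built from the components of $M^-$. Off-diagonal entries vanish there, and so does $\hat D^+-\hat D^-$. From $[k^2]=[kl]=\frac12$,

$$\Pi^+_{00}=-\Pi^-_{33}=\Pi^+_{11}-\Pi^-_{11}=\Pi^-_{22}-\Pi^+_{22}=\frac1{2\pi}.$$

A lower cutoff on $R$ makes $\int dS/P={\rm const}-2\ln k$. Hence $\Pi^+_{11}-\Pi^+_{22}=\frac1\pi[k^2+(l-k)/R]=\frac1\pi$ and $\Pi^-_{11}=\Pi^-_{22}$. The total is $4/(3\pi^2)$.

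*(ii) Nested bubbles.* The second parenthesis is $\int_p\big(4\sum\hat M_b\Pi_{bd}\hat M_d+2\hat D(\hat M\hat M)_0\big)$. By Eqs. (7), (13) and (28), it equals $[T]/\pi^2$, where $T$ is one of

$$\begin{aligned}
T_1&=8k^2(\chi-\zeta+\alpha)-8kla+(k/P)(k-\chi-\alpha),\\
T_2&=8kl\alpha+(k/P)(k-\chi-\alpha),\\
T_3&=2kl(3\chi-\zeta)+(k/P)\big((1+l)z\alpha+\zeta-k\chi\big).
\end{aligned}$$

These correspond to no even vertex, one even vertex outside the bubble, and one even vertex on the bubble. We need $T_1-\frac13T_2-\frac23T_3$, whose terms in $1/P$ combine to

$$\frac23\Big(\frac{k(k-l)\eta}{P}-\frac{2k(1+l)\alpha}{S}\Big).$$

The first term integrates to zero over $k$ at fixed $X$. Indeed $dS/P=dX/X$, and the cutoff bounds $X\simeq4/R$ independently of $k$. For the second term,

$$[k\alpha/S]=2\!\int_0^\infty\!\alpha(\coth A-1)\,dA=2-\frac{\pi^2}6,\qquad[kl\alpha/S]=\!\int_0^\infty\!\alpha\,e^{-2A}\coth A\,dA=\frac74-\frac{\pi^2}6.$$

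The other integrals were listed in Sec. II B. The total is $26/(3\pi^2)-1$.

*(iii) External legs.* A pair of vertices contributes $\int_p\hat D\,(i\partial_q\hat M_2-i\partial_\omega\hat M_1)$ to $Z_\omega+Z_q$. The parenthesis equals $-2kl$ for even separations and $0$ for odd ones. Each also has a term supported at $p=0$, which cancels in $\beta$ because $\hat D^+-\hat D^-$ vanishes there. The contribution is $\frac43\int_pkl\hat D=\frac29-\frac2{\pi^2}$.

Adding the three parts,

$$\beta=\frac8{\pi^2}-\frac79.\tag{29}$$

*(c) The Luttinger parameter.–* At $w=u$, Eqs. (26) and (27) give

$$-\pi\ln K=2u+\frac{2u^2}\pi+\Big(\frac{32}{3\pi^2}-\frac23\Big)u^3+O(u^4).$$

This shows that $-\pi\ln K=\lambda+O(\lambda^3)$, and it fixes the coefficient of $(u+w)^3$. Through third order,

$$-\pi\ln K=u+w+\frac{u^2+w^2}\pi+\beta(u^3+w^3)+\Big(\frac19-\frac2{3\pi^2}\Big)(u+w)^3.\tag{30}$$

Setting $w=0$ gives Eq. (3).

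For example, the truncated series gives $K\simeq0.968$ at $V=0.4t$ and $K\simeq0.829$ at $V=2t$. The mass operator has scaling dimension $K$, so the gap closes as $|\Delta\epsilon-\Delta\epsilon_c|^{1/(2-K)}$. The topological Hamiltonian therefore locates the transition, but its free-fermion exponents fail for arbitrarily weak $V$.

*(d) A check of the three-loop mass.–* Sedlmayr *et al.* [11] found, perturbatively and by quantum Monte Carlo, that a junction of two XXZ chains does not backscatter when their velocities match. To first order in the inhomogeneity, the same $2k_F$ matrix element gives the mass of an alternating chain. This provides an independent test.

The $u^2w$ term of $\tilde m$ follows from Eqs. (10) and (28), and has three parts.

- A triangle with an even middle vertex gives $(2[F]-[F_\times])/4\pi^3$.
- Triangles with an even end vertex give
$$-\frac2{\pi^3}\Big[(1-3k)\Big(4kl\psi\psi'-\frac{aa'}{2k}\Big)-l(3\zeta-\chi)\Big]=\frac{3C_0-C_1}{\pi^3}.$$
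- For the tadpoles we use the fact that a common change of all hoppings rescales $\tau$. An even outer vertex then gives $I_{\rm tad}+I_0/2$, and an even inner vertex gives $-\frac12\int_p(\hat D^-)^2=-[\alpha^2-\alpha\alpha']/\pi^3$.

Their sum is $1/\pi-3C/(2\pi^3)$. On the other hand, the Bethe-ansatz velocity $\pi\sqrt{\kappa^2-u^2}/\big(2\arccos(u/\kappa)\big)$ equals 1 at

$$\kappa_v(u)=1-\frac{2u}\pi+\Big(\frac12-\frac4{\pi^2}\Big)u^2+\Big(\frac5{3\pi}-\frac{16}{\pi^3}\Big)u^3+\dots$$

Using antisymmetry in $u\leftrightarrow w$, our third-order critical surface becomes

$$\kappa_{\rm odd}-\kappa_{\rm even}=\kappa_v(u)-\kappa_v(w)+\Big(\frac2{3\pi}-\frac C{\pi^3}\Big)(u-w)^3.\tag{31}$$

At linear order in $u-w$, both master integrals cancel and velocity matching is recovered exactly. No Bethe-ansatz input entered the calculation of the mass. The cubic coefficient is $-0.005536$, so velocity matching does not give the exact boundary of the ladder.

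## IV. Conclusions and Outlook

We have determined the mass-inversion line of one-dimensional Wilson-Hubbard matter through three loops for all $N$. For the Creutz-Hubbard ladder this corrects the two-loop coefficient of Ref. [3] and adds the next one. We have also shown that the critical line is an interacting Luttinger liquid, with exponents fixed through third order by Eq. (3).

The expansion does not reach the point where the line splits around the orbital ferromagnet [1]. For $N\ge2$ it is also blind to the exponentially small dynamical mass of the Gross-Neveu model. At fixed $g^2$, Eq. (26) gives all finite-$N$ corrections to the large-$N$ line through order $g^6$.

Equations (2) and (3) have no adjustable parameters. They can be used to tune simulations or cold-atom realizations to criticality, and tested there through bipartite number fluctuations.
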